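\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A power improvement of Liouville-type theorems]{A Power Improvement of Liouville-Type Theorems for the Stationary Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth solution of the stationary Navier--Stokes equations in $\R^3$ vanishes if, for some $1<p<3$, its $L^p$ norm on annuli of radius $\rho$ grows no faster than $\rho^{\frac{5}{2p}-\frac12}$, up to a logarithmic factor.
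Earlier results required the smaller exponent $\frac2p-\frac13$ and $p>\frac32$.
If the Dirichlet integral is finite, every $0<p<3$ is admissible.
The proof estimates the energy flux through a well-chosen sphere by a truncated cubic integral.
By a separate argument with the head pressure, we show that a solution tending to zero at infinity vanishes if the velocity is $O(|x|^{-2/3})$, with no smallness condition, or if the vorticity is $o(|x|^{-8/5})$.
\\
\\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35B53, 76D03
\\
\noindent{\bf keywords:} Navier--Stokes equations, Liouville-type theorem, Energy flux, Head pressure
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper concerns smooth solutions in $\R^3$ of the stationary Navier--Stokes system
\begin{equation}
\label{E11}
-\Delta \bu + (\bu \cdot \na) \bu + \na \pi = 0, \qquad \na \cdot \bu = 0,
\end{equation}
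with velocity $\bu$, pressure $\pi$ and vorticity $\omega=\curl\bu$.
It is an open problem whether $\bu$ must vanish when $\na\bu\in L^2(\R^3)$ and $\bu\to0$ at infinity.
We give new conditions on the size of $\bu$ at infinity under which it does.
We write $B(\rho)=\{|x|<\rho\}$ and $A(\rho_1,\rho_2)=\{\rho_1\le|x|<\rho_2\}$.

The classical sufficient condition, due to Galdi \cite{Galdi}, is $\bu\in L^{9/2}(\R^3)$.
Seregin and Wang \cite{SW} proved that every smooth solution obeys
\begin{equation}
\label{E12}
\int_{\R^3}|\na\bu|^2\le C\liminf_{\rho\to\infty}\frac1\rho\int_{A(\rho,2\rho)}|\bu|^3,
\end{equation}
and they also treated $L^p$ norms with $\frac{12}5<p<3$.
Tsai \cite{Tsai} showed that $\bu=0$ if $\norm{\bu}_{L^p(A(\rho,2\rho))}=o(\rho^{\frac2p-\frac13})$ along a sequence, for some $\frac{12}5\le p\le3$.
Cho, Neustupa and Yang \cite{CNY} replaced $o$ by $O$ for $\frac32<p<3$.
Most recently, Cho and Yang \cite{CY} obtained the same conclusion from
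\begin{equation}
\label{E13}
\limsup_{\rho\to\infty}\frac{\norm{\bu}_{L^p(A(\theta\rho,\theta^{-1}\rho))}}{\rho^{\frac2p-\frac13}g(\rho)^{\frac3p-1}}<\infty ,
\end{equation}
where $0<\theta<1$ and $g\ge1$ is non-decreasing, $g(\rho)=o(\rho^{1/3})$, and $\int_1^\infty\frac{d\rho}{\rho g(\rho)}=\infty$.
Their result holds for $\frac32<p<3$, and for $1\le p<3$ if $\na\bu\in L^2(\R^3)$.

The power $\frac2p-\frac13$ is common to \cite{Tsai,CNY,CY}.
We raise it to $\frac5{2p}-\frac12$ and widen the range of $p$.
Of the three conditions on $g$ we keep only the last.

\begin{assumption}
\label{A1}
The function $g:[1,\infty)\to[1,\infty)$ is measurable and
\[
\int_1^\infty\frac1{g(\rho)}\frac{d\rho}\rho=\infty .
\]
\end{assumption}

The following two theorems are the main results of the paper.

\begin{theorem}
\label{T1}
Let $\bu$ be a smooth solution of \eqref{E11} with $\na\bu\in L^2(\R^3)$.
Assume that
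\begin{equation}
\label{E14}
\limsup_{\rho\to\infty}\frac{\norm{\bu}_{L^p(A(\theta\rho,\theta^{-1}\rho))}}{\rho^{\frac5{2p}-\frac12}\,g(\rho)^{\frac3{2p}-\frac12}}<\infty
\end{equation}
for some $0<p<3$, some $0<\theta<1$, and some $g$ as in Assumption \ref{A1}.
Then $\bu=0$.
\end{theorem}

When $p>1$, nothing needs to be assumed about the gradient.

\begin{theorem}
\label{T2}
Let $\bu$ be a smooth solution of \eqref{E11}.
If \eqref{E14} holds for some $1<p<3$, some $0<\theta<1$, and some $g$ as in Assumption \ref{A1}, then $\bu=0$.
\end{theorem}

\begin{remark}
The denominator in \eqref{E13} is that in \eqref{E14} multiplied by $(\rho^{-1/3}g(\rho))^{\frac3{2p}-\frac12}$, which tends to zero under the hypotheses of \cite{CY}.
Hence Theorems \ref{T1} and \ref{T2} contain both theorems of \cite{CY}.
For $g=1$ the gain is the factor $\rho^{\frac{3-p}{6p}}$.
For instance, the kinetic energy in $B(\rho)$ may now grow like $\rho^{3/2}(\log\rho)^{1/2}$, where \eqref{E13} allows $\rho^{4/3}\log\rho$.

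Since $g$ need not be monotone, Theorem \ref{T2} also applies if
\[
\liminf_{\rho\to\infty}\rho^{-\frac5{2p}+\frac12}\norm{\bu}_{L^p(A(\rho,2\rho))}<\infty .
\]
Indeed, take $\theta=2^{-1/4}$ and let $g\ge1$ be the least function for which the quotient in \eqref{E14} is at most one.
Then $g$ is bounded on a union of intervals $[2^{1/4}r_k,2^{3/4}r_k]$ with $r_k\to\infty$.
The proofs also allow the weak norm $L^{p,\infty}$ in place of $L^p$.
\end{remark}

We next turn to pointwise decay.
By \eqref{E12}, $\bu=o(|x|^{-2/3})$ implies $\bu=0$.
Kozono, Terasawa and Wakasugi \cite{KTW1} treated $\bu\in L^{9/2,\infty}$ and $\omega=O(|x|^{-5/3})$ under smallness conditions.
Llerena \cite{Llerena} reached the critical size of the velocity without smallness, assuming in addition a critical bound on derivatives.
Wu \cite{Wu} proved that $\bu=0$ if $\bu\to0$ and $\omega\in L^{s,\infty}$ for some $\frac95\le s\le1.87$, which covers $\omega=O(|x|^{-300/187})$.

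\begin{theorem}
\label{T3}
Let $\bu$ be a smooth solution of \eqref{E11} with $\na\bu\in L^2(\R^3)$, and assume that $U(\rho):=\sup_{|x|\ge\rho}|\bu(x)|$ tends to zero as $\rho\to\infty$.
\begin{enumerate}
\item
There is an absolute constant $C$ such that
\begin{equation}
\label{E15}
\left(\int_{\R^3}|\omega|^2\right)^2\le C\liminf_{\rho\to\infty}\ \rho^2U(\rho)^3\int_{|x|\ge\rho}|\omega|^2 .
\end{equation}
\item
If $U(\rho)=O(\rho^{-2/3}g(\rho)^{1/3})$ for some $g$ as in Assumption \ref{A1}, then $\bu=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{C1}
Let $\bu$ be a smooth solution of \eqref{E11} tending to zero at infinity.
If $\bu(x)=O(|x|^{-2/3})$, or if $\omega(x)=o(|x|^{-8/5})$, then $\bu=0$.
\end{corollary}

Since $\frac85<\frac{300}{187}$, the second condition extends the pointwise criterion of \cite{Wu}.
It does not contain the Lorentz-space criterion proved there.

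\begin{remark}
We do not settle the Liouville problem, and we do not claim that \eqref{E14} is optimal.
In view of Corollary \ref{C1}, one would like the bound $\norm{\bu}_{L^p(A(\rho,2\rho))}=O(\rho^{\frac3p-\frac23})$ to suffice.
We have not been able to prove this for any finite $p$.

The following heuristic, which is not used in the proofs, explains the exponents.
The exponent in \eqref{E13} is that of a ball of diameter $\rho^{2/3}$ in which the speed is $\rho^{-1/3}$, and most spheres miss such a ball.
The exponent in \eqref{E14} is that of a radial jet of length $\rho$, width $\rho^{3/4}$ and speed $\rho^{-1/2}$.
This jet meets every sphere in the annulus, and both its Dirichlet integral and its flux of kinetic energy are of order one.
\end{remark}

The new ingredient for Theorems \ref{T1} and \ref{T2} is Lemma \ref{L5}, a local version of \eqref{E12} in which $|\bu|$ is truncated from above.
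Gaining a dimension by selecting spheres is a known device in elliptic regularity; see \cite{BS,AD}.
Here the difficulty is the nonlocal pressure, which we control by a Marcinkiewicz integral in the radial variable.
Thin annuli were used for \eqref{E11} in \cite{Tsai}.
The passage from the local estimate to the theorems adapts the scheme of \cite{CY}; see also the Saint-Venant estimates in \cite{BY}.

Theorem \ref{T3} builds on the level-set method for the head pressure developed by Chae and Wolf \cite{CW} and Chae \cite{Chae1,Chae2}.
For related uses of the head pressure, see \cite{Chae3,KTW2,Lee,Lerner,Wu}.
Our addition is a localization in space, which makes it unnecessary to assume a lower bound on the head pressure.

Section \ref{S2} fixes notation and records three elementary lemmas.
Section \ref{S3} contains the truncated energy inequality.
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, and Corollary \ref{C1} at the end of Section \ref{S6}.

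\section{Preliminaries}
\label{S2}

We use the following conventions.
\begin{itemize}
\item
$C$ and $c$ are positive constants that may change from line to line.
They are absolute unless stated otherwise.
\item
$S(t)=\{|x|=t\}$, with outer unit normal $\bn$.
For an interval $I$ we set $\Sigma_I=\{x:|x|\in I\}$, and $3I$ is the concentric interval of three times the length.
\item
$E(\rho)=\int_{B(\rho)}|\na\bu|^2$.
\item
For a matrix field $f$ we set $\cT f=\sum_{k,l}R_kR_lf_{kl}$, where $R_k$ are the Riesz transforms.
Then $-\Delta\cT f=\sum_{k,l}\partial_k\partial_lf_{kl}$.
The operator $\cT$ is bounded on $L^q(\R^3)$ for $1<q<\infty$, and $|\cT f(x)|\le C\int|x-y|^{-3}|f(y)|\,dy$ outside the support of $f$; see \cite[Chapters II and III]{Stein}.
\end{itemize}

The first lemma is a Sobolev inequality that is uniform over thin shells.

\begin{lemma}
\label{L1}
There is an absolute constant $0<\delta\le\frac1{48}$ with the following property.
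Let $0<h\le a$ and $\Sigma=A(a,a+h)$.
If $F$ is Lipschitz on $\Sigma$ and $|\{x\in\Sigma:F(x)\ne0\}|\le48\delta h^3$, then
\[
\norm{F}_{L^6(\Sigma)}\le C\norm{\na F}_{L^2(\Sigma)} .
\]
\end{lemma}

\begin{proof}
Extend $F$ to $A(a-\frac h2,a+\frac{3h}2)$ by even reflection in the radial variable.
Since $h\le a$, the two reflections are bi-Lipschitz with absolute constants.
Multiplying by a radial cutoff and using the Sobolev inequality in $\R^3$, we get
\[
\norm{F}_{L^6(\Sigma)}\le C\norm{\na F}_{L^2(\Sigma)}+Ch^{-1}\norm{F}_{L^2(\Sigma)} .
\]
By H\"older's inequality, $h^{-1}\norm{F}_{L^2(\Sigma)}\le(48\delta)^{1/3}\norm{F}_{L^6(\Sigma)}$.
This term is absorbed when $\delta$ is small.
\end{proof}

From now on $\delta$ denotes this constant.
We also need a standard iteration lemma.

\begin{lemma}[Lemma V.3.1 of \cite{Giaquinta}]
\label{L2}
Let $\varphi\ge0$ be bounded on $[a,b]$ and let $\alpha,M>0$.
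If $\varphi(r)\le\frac12\varphi(s)+M(s-r)^{-\alpha}$ whenever $a\le r<s\le b$, then $\varphi(a)\le C_\alpha M(b-a)^{-\alpha}$.
\end{lemma}

The last lemma explains why no monotonicity or growth condition on $g$ is needed.

\begin{lemma}
\label{L3}
If $g$ satisfies Assumption \ref{A1}, there are radii $\rho_k\ge1$ such that
\[
\rho_{k+1}\ge2\rho_k,\qquad g(\rho_k)\le\rho_k^{1/4},\qquad\sum_k\frac1{g(\rho_k)}=\infty .
\]
\end{lemma}

\begin{proof}
For $n\ge0$, pick $r_n\in[2^n,2^{n+1})$ at which $1/g$ is at least half its supremum over this interval.
Assumption \ref{A1} gives $\sum_n1/g(r_n)=\infty$.
The terms with $g(r_n)>r_n^{1/4}$ have a finite sum, and we discard them.
Among the remaining terms, those with $n$ even or those with $n$ odd have an infinite sum.
The corresponding $r_n$ form the required sequence.
\end{proof}

\section{Energy estimates}
\label{S3}

In this section $\bu$ is any smooth solution of \eqref{E11}.
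Given $0<r<s\le2r$ and $\Lambda>0$, we put
\begin{gather*}
\Omega=A(r,s),\qquad\ell=s-r,\qquad Z=\{x\in\Omega:|\bu(x)|>\Lambda\},\\
\cE=\int_\Omega|\na\bu|^2,\qquad N=\int_\Omega\min\{|\bu|,\Lambda\}^3 .
\end{gather*}
We call $\Lambda$ \emph{admissible} if
\begin{equation}
\label{E31}
\cE\le\ell\Lambda^2\qquad\text{and}\qquad|Z|\le\delta\ell^3 .
\end{equation}

We first show that $N$ controls the full cubic integral outside a small set of radii.

\begin{lemma}
\label{L4}
Let $\Lambda$ be admissible.
There are finitely many disjoint intervals $I_j\subset[r,s)$, of lengths $h_j$, such that the sets $Z_j=Z\cap\Sigma_{I_j}$ satisfy
\begin{equation}
\label{E32}
\sum_jh_j\le\frac\ell{12},\qquad
\int_{\Omega\setminus\bigcup_jZ_j}|\bu|^3\le CN,\qquad
\int_{Z_j}|\bu|^2\le C\left(\frac N\ell\right)^{\frac23}h_j^{\frac53}.
\end{equation}
Moreover,
\begin{equation}
\label{E33}
\int_\Omega|\bu|^2\le CrN^{2/3}.
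\end{equation}
\end{lemma}

\begin{proof}
If $|Z|=0$, the empty family satisfies \eqref{E32}.
Otherwise define $w>0$ by $|Z|=\ell w^2$.
Then
\begin{equation}
\label{E34}
\Lambda^3w^2\le N/\ell\qquad\text{and}\qquad\delta^{-1/2}w\le\ell .
\end{equation}
Choose $h_*=2^{-n}\ell$, with an integer $n\ge0$, so that $\delta^{-1/2}w\le h_*<2\delta^{-1/2}w$.
For an interval $I\subset[r,s)$, set
\[
\nu(I)=\Lambda^{-2}\int_{\Sigma_I}|\na\bu|^2+w^{-2}|Z\cap\Sigma_I| .
\]
This is additive in $I$, and $\nu([r,s))\le2\ell$ by \eqref{E31}.

Among the dyadic subintervals of $[r,s)$ of length at least $h_*$, let $I_j$ be the maximal ones with $\nu(I)>24|I|$.
Then $\sum_jh_j\le2\ell/24$.
The interval $[r,s)$ is not selected, so maximality gives $\nu(I_j)\le48h_j$.
The rest of $[r,s)$ is a disjoint union of dyadic intervals $J$ of length $h_*$ with $\nu(J)\le24h_*$.

Let $I$ be one of the $I_j$ or one of the $J$, and let $h=|I|$.
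Since $w^2\le\delta h^2$, we have
\[
\int_{\Sigma_I}|\na\bu|^2\le48h\Lambda^2,\qquad|Z\cap\Sigma_I|\le48hw^2\le48\delta h^3 .
\]
Lemma \ref{L1} therefore applies to $F=(|\bu|-\Lambda)_+$ on $\Sigma_I$, and
\[
\norm{\bu}_{L^6(Z\cap\Sigma_I)}\le\norm{F}_{L^6(\Sigma_I)}+\Lambda|Z\cap\Sigma_I|^{1/6}\le C\Lambda h^{1/2}.
\]
By H\"older's inequality,
\begin{equation}
\label{E35}
\int_{Z\cap\Sigma_I}|\bu|^2\le C\Lambda^2w^{4/3}h^{5/3},\qquad
\int_{Z\cap\Sigma_I}|\bu|^3\le C\Lambda^3wh^2 .
\end{equation}
The first inequality with $I=I_j$ and \eqref{E34} give the last claim in \eqref{E32}.
For $I=J$ we have $h=h_*\le Cw$.
Summing the second inequality over all $J$ then gives a total of at most $C\Lambda^3w^2\ell\le CN$.
Since also $\int_{\Omega\setminus Z}|\bu|^3\le N$, this proves \eqref{E32}.

Finally, \eqref{E32} and H\"older's inequality yield
\[
\int_\Omega|\bu|^2\le C|\Omega|^{1/3}N^{2/3}+C(N/\ell)^{2/3}\ell^{5/3}\le CrN^{2/3}.\qedhere
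\]
\end{proof}

The next lemma is the truncated energy inequality.

\begin{lemma}
\label{L5}
If $\Lambda$ is admissible, then
\[
E(r)\le C\left(\frac r\ell\right)^4\left(\frac N\ell+\ell^{-1/4}\cE^{3/4}\right).
\]
\end{lemma}

\begin{proof}
Put $\tau=r/\ell\ge1$, and take $I_j$, $h_j$, $Z_j$ from Lemma \ref{L4}.
Let
\[
G=\left[r+\tfrac\ell4,\,s-\tfrac\ell4\right)\setminus\bigcup_j3I_j,\qquad\text{so that}\quad|G|\ge\frac\ell4 .
\]
Set $f=\mathbf 1_\Omega\,\bu\otimes\bu$ and $f_j=\mathbf 1_{Z_j}\bu\otimes\bu$.
We split the pressure as $\pi=\pi_0+\pi_1+\pi_2$, where
\[
\pi_0=\cT\Big(f-\sum_jf_j\Big),\qquad\pi_1=\sum_j\cT f_j,\qquad\pi_2=\pi-\cT f .
\]

\noindent\textbf{Estimate of $\pi_0$.}
By \eqref{E32} and the boundedness of $\cT$,
\begin{equation}
\label{E36}
\int_{\R^3}|\pi_0|^{3/2}\le CN .
\end{equation}

\noindent\textbf{Estimate of $\pi_1$.}
For $t\in G$, let $d_j(t)=\dist(t,I_j)\ge h_j$.
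If $y\in Z_j$, integration in the variable $\xi=|x-y|$ gives
\[
\int_{S(t)}|x-y|^{-9/2}\,dS(x)=\frac{Ct}{|y|}\int_{|t-|y||}^{t+|y|}\xi^{-7/2}\,d\xi\le Cd_j(t)^{-5/2}.
\]
The kernel bound for $\cT$, Minkowski's inequality and \eqref{E32} now imply
\begin{equation}
\label{E37}
\norm{\pi_1}_{L^{3/2}(S(t))}\le C\sum_jd_j(t)^{-5/3}\int_{Z_j}|\bu|^2\le C\left(\frac N\ell\right)^{\frac23}M(t),
\end{equation}
where $M(t)=\sum_j(h_j/d_j(t))^{5/3}$.
This Marcinkiewicz function satisfies
\begin{equation}
\label{E38}
\int_GM(t)\,dt\le\sum_j2h_j^{5/3}\int_{h_j}^\infty\xi^{-5/3}\,d\xi=3\sum_jh_j\le\ell .
\end{equation}

\noindent\textbf{Estimate of $\pi_2$.}
The divergence of \eqref{E11} shows that $\pi_2$ is harmonic in the interior of $\Omega$.
Fix a radial function $\eta_1\in C_c^\infty(B(\frac18))$ with integral one, and let $\eta=\ell^{-3}\eta_1(\cdot/\ell)$.
If $|x|\in G$, the mean value property and \eqref{E11} give
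\[
\na\pi_2(x)=\big(\Delta\bu-\na\cdot f-\na\cT f\big)*\eta\,(x).
\]
We have $\norm{\na\eta}_{L^2}\le C\ell^{-5/2}$.
Both $\norm{\na\eta}_{L^\infty}$ and $\norm{R_kR_l\na\eta}_{L^\infty}$ are at most $C\Vert\widehat{\na\eta}\Vert_{L^1}\le C\ell^{-4}$.
Hence, by \eqref{E33},
\[
|\na\pi_2(x)|\le C\ell^{-5/2}\cE^{1/2}+C\ell^{-4}\norm{f}_{L^1}\le C\ell^{-5/2}\cE^{1/2}+C\ell^{-4}rN^{2/3}.
\]
For $t\in G$, let $c_t$ be the mean of $\pi_2$ over $S(t)$.
On $S(t)$ we have $|\pi_2-c_t|\le Cr\sup_{S(t)}|\na\pi_2|$, and the area of $S(t)$ is at most $Cr^2$.
Thus
\begin{equation}
\label{E39}
\norm{\pi_2-c_t}_{L^{3/2}(S(t))}\le C\tau^{7/3}\ell^{-1/6}\cE^{1/2}+C\tau^{10/3}\left(\frac N\ell\right)^{\frac23}.
\end{equation}

\noindent\textbf{Choice of the sphere.}
The spheres $S(t)$ with $t\in G$ do not meet any $Z_j$.
By \eqref{E32}, \eqref{E36}, \eqref{E38} and Chebyshev's inequality, a set of $t\in G$ of positive measure satisfies
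\[
M(t)\le C,\qquad\int_{S(t)}\big(|\bu|^3+|\pi_0|^{3/2}\big)\le\frac{CN}\ell,\qquad\int_{S(t)}|\na\bu|^2\le\frac{C\cE}\ell .
\]
Fix such a $t$ for which the decomposition of $\pi$ holds almost everywhere on $S(t)$.
Multiply \eqref{E11} by $\bu$ and integrate over $B(t)$.
Since $\int_{S(t)}\bu\cdot\bn=0$, we obtain
\[
E(t)=\int_{S(t)}\bu\cdot\partial_{\bn}\bu-\int_{S(t)}\left(\tfrac12|\bu|^2+\pi-c_t\right)\bu\cdot\bn .
\]
By H\"older's inequality the first integral is bounded by
\[
Cr^{1/3}(N/\ell)^{1/3}(\cE/\ell)^{1/2}=C\tau^{1/3}\ell^{-1/6}\cE^{1/2}(N/\ell)^{1/3}.
\]
For the second integral we use H\"older's inequality with exponents $\frac32$ and $3$, together with \eqref{E37} and \eqref{E39}.
Altogether,
\[
E(r)\le E(t)\le C\tau^{10/3}\left(\frac N\ell+\ell^{-1/6}\cE^{1/2}\left(\frac N\ell\right)^{\frac13}\right).
\]
Young's inequality completes the proof.
\end{proof}

\begin{remark}
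If $\na\bu\in L^2(\R^3)$ and $\bu\in L^6(\R^3)$, then $\Lambda=\rho^{-1/2}$ is admissible on $A(\rho,2\rho)$ for all large $\rho$.
For such solutions Lemma \ref{L5} improves \eqref{E12} to
\[
\int_{\R^3}|\na\bu|^2\le C\liminf_{\rho\to\infty}\frac1\rho\int_{A(\rho,2\rho)}\min\{|\bu|,\rho^{-1/2}\}^3 .
\]
\end{remark}

We now bound $N$ by an $L^p$ norm.
In the rest of the paper,
\[
\sigma=\frac{3-p}2 .
\]

\begin{lemma}
\label{L6}
Let $0<p<3$, $1<\lambda\le2$ and $1\le\gamma\le\rho^{1/4}$.
Assume that
\begin{equation}
\label{E310}
\int_{A(\rho,\lambda\rho)}|\bu|^p\le\rho^{\frac{5-p}2}\gamma^\sigma .
\end{equation}
Then, for $\rho\le r<s\le\lambda\rho$ and $\cE=E(s)-E(r)$,
\[
E(r)\le C_p\left(\frac\rho{s-r}\right)^{2+\frac9p}\left((\gamma\cE)^\sigma+\rho^{-\frac14}\cE^{\frac34}+\rho^{-\frac\sigma{4p}}\right).
\]
\end{lemma}

\begin{proof}
Let $m$ be the right-hand side of \eqref{E310}.
We use \eqref{E310} only through the bound $|\{x\in\Omega:|\bu(x)|>\mu\}|\le m\mu^{-p}$ for $\mu>0$.
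This bound shows that
\[
\Lambda=\max\left\{\left(\frac\cE\ell\right)^{\frac12},\left(\frac m{\delta\ell^3}\right)^{\frac1p}\right\}
\]
is admissible, and that
\[
N=3\int_0^\Lambda\mu^2\,|\{x\in\Omega:|\bu(x)|>\mu\}|\,d\mu\le\frac3{3-p}\,m\Lambda^{3-p}.
\]
Consequently,
\begin{align*}
\frac N\ell
&\le C_p\left(m\,\ell^{-\frac{5-p}2}\cE^\sigma+m^{\frac3p}\ell^{2-\frac9p}\right)\\
&=C_p\left(\left(\frac\rho\ell\right)^{\frac{5-p}2}(\gamma\cE)^\sigma+\left(\frac\rho\ell\right)^{\frac9p-2}\big(\gamma\rho^{-\frac13}\big)^{\frac{3\sigma}p}\right).
\end{align*}
Here $\gamma\rho^{-1/3}\le\rho^{-1/12}$, $\rho/\ell\ge1$ and $\frac14<\frac{5-p}2<\frac9p-2$.
Since $r\le2\rho$, the result follows from Lemma \ref{L5}.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S4}

We start with a reduction that does not use $\na\bu\in L^2(\R^3)$ and serves for Theorem \ref{T2} as well.
In this section and the next, constants may depend on $p$ and $\theta$.

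After multiplying $g$ by a large constant, we may assume that the quotient in \eqref{E14} is at most one for all large $\rho$.
Let $\lambda=\min\{2,\theta^{-1}\}$, take $\rho_k$ from Lemma \ref{L3}, and set $\gamma_k=g(\rho_k)$.
After discarding finitely many terms, \eqref{E310} holds with $(\rho,\gamma)=(\rho_k,\gamma_k)$ for every $k$, and
\begin{equation}
\label{E41}
\sum_k\frac1{\gamma_k}=\infty .
\end{equation}
Write $E_k=E(\rho_k)$ and $\cE_k=E(\lambda\rho_k)-E(\rho_k)$.
Since $\rho_{k+1}\ge\lambda\rho_k$,
\begin{equation}
\label{E42}
E_{k+1}\ge E_k+\cE_k .
\end{equation}
Lemma \ref{L6} with $r=\rho_k$ and $s=\lambda\rho_k$ gives
\begin{equation}
\label{E43}
E_k\le C\left((\gamma_k\cE_k)^\sigma+\rho_k^{-\frac14}\cE_k^{\frac34}+\rho_k^{-\frac\sigma{4p}}\right).
\end{equation}
A nonzero constant field cannot satisfy \eqref{E310} for all $k$, because $\frac{5-p}2+\frac\sigma4<3$.
It is therefore enough to prove that $\na\bu=0$.

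Now assume $\na\bu\in L^2(\R^3)$.
Then $\sum_k\cE_k<\infty$ by \eqref{E42}, and so \eqref{E41} forces $\liminf_k\gamma_k\cE_k=0$.
Along a subsequence the right-hand side of \eqref{E43} tends to zero.
The left-hand side tends to $\int_{\R^3}|\na\bu|^2$, which must therefore vanish.
\qed

\section{Proof of Theorem \ref{T2}}
\label{S5}

We keep the notation of Section \ref{S4}.
Since $1<p<3$, we have $0<\sigma<1$.
Put $\beta=\frac1\sigma-1>0$.

\medskip
\noindent\textbf{An upper bound for $E_k$.}
Let $\rho_k\le r<s\le\lambda\rho_k$.
In Lemma \ref{L6} we bound $\cE$ by $E(s)$ and apply Young's inequality to the two terms containing it.
As $\gamma_k\ge1$ and $\rho_k\ge1$, there is $\alpha=\alpha(p)>0$ such that
\[
E(r)\le\frac12E(s)+C\left(\frac{\rho_k}{s-r}\right)^\alpha\gamma_k^{\frac\sigma{1-\sigma}} .
\]
Lemma \ref{L2} then yields $E_k\le C\gamma_k^{1/\beta}$, that is,
\begin{equation}
\label{E51}
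E_k^\beta\le C\gamma_k .
\end{equation}

\noindent\textbf{A lower bound for the increments.}
Suppose that $\na\bu\not\equiv0$.
Then $E_k$ is bounded below by a positive constant for large $k$, so the last term in \eqref{E43} can be absorbed.
For each large $k$, it follows that
\[
\cE_k\ge c\,\frac{E_k^{1+\beta}}{\gamma_k}\qquad\text{or}\qquad\cE_k\ge c\,\rho_k^{1/3}E_k^{4/3}\ge E_k .
\]
By \eqref{E51}, we can fix $c_1>0$ so small that, in either case,
\[
x_k:=c_1\frac{E_k^\beta}{\gamma_k}\le1\qquad\text{and}\qquad\cE_k\ge x_kE_k .
\]
Thus $E_{k+1}\ge(1+x_k)E_k$ by \eqref{E42}.
Since $1-(1+x)^{-\beta}\ge(1-2^{-\beta})x$ for $0\le x\le1$ by concavity, we obtain
\[
E_k^{-\beta}-E_{k+1}^{-\beta}\ge(1-2^{-\beta})\,x_kE_k^{-\beta}=\frac{(1-2^{-\beta})c_1}{\gamma_k}
\]
for all large $k$.
The left-hand side telescopes to a finite sum, which contradicts \eqref{E41}.
Hence $\na\bu=0$, and so $\bu=0$.
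\qed

\section{Proof of Theorem \ref{T3}}
\label{S6}

Both assertions are clear if $\bu=0$, so we assume $\bu\not\equiv0$.
Then
\[
0<D:=\int_{\R^3}|\omega|^2<\infty,
\]
since $\omega=0$ would make $\bu$ a harmonic field vanishing at infinity.

For a solution with $\na\bu\in L^2(\R^3)$ and $\bu\to0$, the pressure converges to a constant at infinity \cite[Theorem X.5.1]{Galdi}.
We take this constant to be zero and set
\[
H=-\pi-\tfrac12|\bu|^2 ,
\]
the negative of the head pressure.
Then $H\to0$ at infinity.
Equation \eqref{E11} and its divergence read
\begin{align}
\na H&=\curl\omega+\omega\times\bu,\label{E61}\\
-\Delta H+\bu\cdot\na H&=|\omega|^2 .\label{E62}
\end{align}
By the strong maximum principle, $H>0$ in $\R^3$.
We can thus fix $t_0>0$ such that $\int_{\{H>2t_0\}}|\omega|^2\ge D/2$.
Let
\[
V(\rho)=U(\rho)+\rho^{-1}.
\]

\begin{lemma}
\label{L7}
There is an absolute constant $c_0>0$ such that, if $\rho>0$, $0<t\le t_0$ and $t\rho^2V(\rho)\le c_0D$, then
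\[
tD\le CV(\rho)^2\int_{\{t<H<2t\}\setminus B(\rho)}|\omega|^2 .
\]
\end{lemma}

\begin{proof}
Choose $\phi\in C_c^\infty((t,2t))$ with $0\le\phi\le2$ and $\int\phi=t$.
For $h\ge0$, define
\[
\Phi(h)=\int_0^h\phi(\xi)\,d\xi,\qquad\Psi(h)=\int_h^\infty\big(t-\Phi(\xi)\big)\,d\xi .
\]
Then $0\le\Phi\le t$, with $\Phi=0$ on $[0,t]$ and $\Phi=t$ on $[2t,\infty)$.
Also $\Psi'\le0$, $\Psi''=\phi$ and $0\le\Psi\le2t^2$.

\medskip
\noindent\textbf{The total integral.}
The function $\Phi(H)$ has compact support.
When we multiply \eqref{E62} by it and integrate, the transport term drops out because $\na\cdot\bu=0$.
This gives
\begin{equation}
\label{E63}
\int\phi(H)|\na H|^2=\int\Phi(H)|\omega|^2\ge\frac{tD}2 .
\end{equation}

\noindent\textbf{The inner part.}
Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $B(\rho)$, $\zeta=1$ outside $B(2\rho)$, and $\rho|\na\zeta|+\rho^2|\na^2\zeta|\le C$.
Put $\chi=1-\zeta^2$.
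By \eqref{E62},
\[
\Delta\Psi(H)-\bu\cdot\na\Psi(H)=\phi(H)|\na H|^2-\Psi'(H)|\omega|^2\ge\phi(H)|\na H|^2 .
\]
Multiplying by $\chi$ and integrating by parts, we find
\[
\int\chi\,\phi(H)|\na H|^2\le\int\Psi(H)\,(\Delta\chi+\bu\cdot\na\chi)\le Ct^2\rho^2V(\rho)\le Cc_0\,tD .
\]
We fix $c_0$ so that the right-hand side is at most $tD/4$.
Together with \eqref{E63}, this shows that
\begin{equation}
\label{E64}
X:=\int\zeta^2\phi(H)|\na H|^2\ge\frac{tD}4 .
\end{equation}

\noindent\textbf{The outer part.}
The field $\zeta^2\phi(H)\na H=\zeta^2\na\Phi(H)$ has compact support, and its curl is $2\zeta\phi(H)\,\na\zeta\times\na H$.
Testing \eqref{E61} with this field gives
\begin{align*}
X&=\int\zeta^2\phi(H)\,\na H\cdot(\omega\times\bu)+2\int\zeta\phi(H)\,(\na\zeta\times\na H)\cdot\omega\\
&\le CV(\rho)\int\zeta\phi(H)|\na H||\omega|
\le CV(\rho)X^{1/2}\left(\int_{|x|\ge\rho}\phi(H)|\omega|^2\right)^{1/2}.
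\end{align*}
We divide by $X^{1/2}$, square, and use \eqref{E64}.
\end{proof}

\noindent\textbf{Proof of (1).}
Let $t(\rho)=c_0D/(\rho^2V(\rho))$.
Then $t(\rho)\le c_0D/\rho$, so Lemma \ref{L7} applies with $t=t(\rho)$ for all large $\rho$.
It gives
\begin{equation}
\label{E65}
D^2\le C\rho^2V(\rho)^3\int_{\{t(\rho)<H<2t(\rho)\}\setminus B(\rho)}|\omega|^2 .
\end{equation}
The integral is at most $D$, so $(\rho V(\rho))^3\ge cD\rho\to\infty$.
Hence $V(\rho)\le2U(\rho)$ for all large $\rho$, and \eqref{E15} follows from \eqref{E65}.

\medskip
\noindent\textbf{Proof of (2).}
For all large integers $k$, put $t_k=t(2^k)$ and $K_k=2^{2k}V(2^k)^3$.
By the definition of $t(\rho)$,
\begin{equation}
\label{E66}
\frac1{K_k}=\frac{16^k\,t_k^3}{(c_0D)^3}.
\end{equation}
For an integer $n$, let $\mathcal K_n$ be the set of those $k$ for which $2^{-n-1}<t_k\le2^{-n}$.
It is finite because $t_k\to0$.
If it is nonempty, let $k(n)$ be its largest element.
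By \eqref{E66}, $K_k^{-1}\le8\cdot16^{k-k(n)}K_{k(n)}^{-1}$ for $k\in\mathcal K_n$.
Using \eqref{E65} at $\rho=2^{k(n)}$, we get
\[
\sum_{k\in\mathcal K_n}\frac1{K_k}\le\frac C{K_{k(n)}}\le\frac C{D^2}\int_{\{2^{-n-1}<H<2^{-n+1}\}}|\omega|^2 .
\]
Each point belongs to at most two of these regions, so $\sum_kK_k^{-1}\le C/D$.

For large $k$ and $2^{k-1}\le\rho\le2^k$, we have $U(\rho)\ge U(2^k)\ge\frac12V(2^k)$.
Therefore, for large $a$,
\[
\int_a^\infty\frac1{\rho^2U(\rho)^3}\frac{d\rho}\rho\le C\sum_k\frac1{K_k}<\infty .
\]
By Assumption \ref{A1}, this is impossible if $\rho^2U(\rho)^3=O(g(\rho))$.
The proof of Theorem \ref{T3} is complete.
\qed

\begin{proof}[Proof of Corollary \ref{C1}]
If $\bu=O(|x|^{-2/3})$, then $\na\bu\in L^2(\R^3)$ by \eqref{E12}; see also \cite[Lemma 3]{CY}.
Theorem \ref{T3}(2) with $g=1$ gives $\bu=0$.

Suppose instead that $\omega=o(|x|^{-8/5})$.
Then $\omega\in L^2(\R^3)$ and $\int_{|x|\ge\rho}|\omega|^2=o(\rho^{-1/5})$.
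Let $\mathbf v$ be the Biot--Savart integral of $\omega$.
Since $1<\frac85<3$,
\[
|\mathbf v(x)|\le C\int_{\R^3}\frac{|\omega(y)|}{|x-y|^2}\,dy=O(|x|^{-3/5}),
\]
and $\na\mathbf v\in L^2(\R^3)$ by the Calder\'on--Zygmund inequality.
As $-\Delta\mathbf v=\curl\omega=-\Delta\bu$ and both fields vanish at infinity, $\bu=\mathbf v$.
Thus $\rho^2U(\rho)^3=O(\rho^{1/5})$, and the right-hand side of \eqref{E15} is zero.
Hence $\omega=0$ and $\bu=\mathbf v=0$.
\end{proof}

\end{document}
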